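\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\setlist[enumerate,1]{label=(\arabic*), ref=(\arabic*)}

\newcommand{\defn}{\textbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
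\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\nil}{nil}

\title{Nilpotent groups over an arbitrary commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Hall's theory of nilpotent \(R\)-groups from binomial rings to all commutative rings \(R\), in every nilpotency class. The resulting varieties are defined by finitely many axioms which do not depend on \(R\). They agree with Hall's whenever his are defined, and in class two they are the categories of modules over the square ring \(R_{\nil}\). We prove that they admit exact formation of fractions, the Hilbert basis theorem and primary decomposition. We also show that localisation of groups with respect to \(\Z\to R\) preserves nilpotency for every \(R\), and that the same holds for localisation with respect to any set of homomorphisms whose domains have class at most two. This settles one of two problems of Ivanov, Kadantsev and Krasilnikov. The other, on quotients by the centre, turns out to have a positive answer in each nilpotency class and a negative answer in general.
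\end{abstract}

\maketitle

\section*{Introduction}

An abelian group is a module over \(\Z\), and \(\Z\) may be replaced by any commutative ring. For nilpotent groups, the corresponding theory is due to Hall~\cite{Hall}; see also~\cite{Warfield}. His axiom for the powers of a product involves binomial coefficients, so that groups of class \(n\) require an \emph{\(n\)-binomial} ring of exponents. As soon as \(n\geq2\), this excludes rings such as \(\Z[t]\), \(\Z[i]\) and \(\Z/4\Z\). Lyndon~\cite{Lyndon} and Myasnikov and Remeslennikov~\cite{MR} allow any ring, but their axioms say too little about nilpotent groups: they give a larger class than Hall's over binomial rings, and the class of~\cite{MR} is not closed under quotients by the centre~\cite{IKK}.

In class two the difficulty has been overcome. Geenis, Hartl and Van der Linden~\cite{GHV}, developing an idea of Gaudier and Hartl~\cite{GH}, define a two-step nilpotent \(R\)-group as a module over a square ring \(R_{\nil}\), and recover Hall's notion when \(R\) is \(2\)-binomial. They raise the problem of doing the same in every class~\cite[Example~2.17]{GHV}, with a view to the commutative algebra of nilpotent groups which Hall suggested. A related problem concerns the localisation functor \(L_R\) on the category of groups determined by the homomorphism \(\Z\to R\). Ivanov, Kadantsev and Krasilnikov~\cite{IKK} prove that it preserves nilpotency when \(R\) is binomial, or more generally carries a normed pre-\(\lambda\)-structure, and leave the general case open. We solve both problems.

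\begin{maintheorem}
For every \(n\geq1\) there is a finite list of axioms which defines, over each commutative ring \(R\), a variety \(\N_n(R)\) of groups with exponents in \(R\) with the following properties.
\begin{enumerate}
\item\label{main:compare} The variety \(\N_n(R)\) is semi-abelian and \(n\)-step nilpotent. It consists of the \(R\)-modules if \(n=1\), of the \(R_{\nil}\)-modules if \(n=2\), and of Hall's \(R\)-groups of class \(n\) if \(R\) is \(n\)-binomial.
\item\label{main:scalars} Scalars can be restricted and extended along any ring homomorphism. The quotient of a member of \(\N_n(R)\) by its \(R\)-centre lies in \(\N_{n-1}(R)\).
\item\label{main:fractions} For each multiplicative set \(S\subseteq R\), extension of scalars \(G\mapsto S^{-1}G\) is exact, and the kernel of \(G\to S^{-1}G\) is the set of \(S\)-torsion elements.
\item\label{main:noether} If \(R\) is Noetherian and \(G\in\N_n(R)\) is finitely generated, then all \(R\)-subgroups of \(G\) are finitely generated and all ideals of \(G\) have a primary decomposition. If moreover \(R\) is a finitely generated ring, then \(G\) is residually finite.
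\item\label{main:local} If \(G\) is any nilpotent group of class at most \(n\), then \(L_R(G)\) belongs to \(\N_n(R)\). In particular, it is nilpotent of class at most \(n\).
\end{enumerate}
\end{maintheorem}

The definition uses Lyndon's words with polynomial exponents. We take those words which vanish in all groups of class \(n\) for all \emph{integer} values of their parameters, and require them to vanish for all values in \(R\). What needs proof is that finitely many of them suffice, and that they retain the whole theory. For instance, the Hall--Petresco formula is not one of them, as \(\binom{t}{2}\notin\Z[t]\); we recover it one maximal ideal at a time. Likewise, \ref{main:noether} is not formal, since each element of \(R\) contributes new commutator-like operations. Our finite list of axioms comes from a chain condition and is not explicit, but whether a given word is one of the defining laws is decided by a computation in a free Lie algebra.

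Assertion~\ref{main:local} bears on Farjoun's question whether localisation functors preserve nilpotency. They do in class at most two, by a theorem of Dwyer and Farjoun (see~\cite{Libman}), and right exact ones do in every class~\cite{AIP}, but \(L_R\) need not be right exact~\cite{IKK}. Ivanov and Kadantsev~\cite{IK} recently found a counterexample, by localising with respect to a homomorphism whose domain is a finite \(p\)-group. We prove that localisation with respect to homomorphisms whose domains have class at most two always preserves nilpotency (Theorem~\ref{thm:farjoun}). This contains a positive answer to~\cite[Problem~2]{IKK}. We also answer~\cite[Problem~1]{IKK}, which asks for a quasivariety of groups in the sense of~\cite{MR} that contains the \(R\)-local groups and is closed under quotients by the centre. It exists in each nilpotency class, but not in general (Section~\ref{sec:centre}).

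\subsection*{Structure of the paper}
Section~\ref{sec:laws} defines \(\N_n(R)\) and its weight filtration. Section~\ref{sec:basis} proves that finitely many axioms suffice, and Section~\ref{sec:fractions} constructs groups of fractions. These are used in Section~\ref{sec:compare} for the comparison with earlier notions, and in Section~\ref{sec:noether} for the theory over Noetherian rings. Section~\ref{sec:local} treats localisation functors and completes the proof of the Main Theorem. Section~\ref{sec:centre} returns to the groups of Myasnikov and Remeslennikov.

\section{Parametric words and nilpotent \texorpdfstring{\(R\)}{R}-groups}\label{sec:laws}

\subsection{Conventions and notation}
Rings are commutative and unital. A \defn{polynomial ring} is always one over \(\Z\), in any set of variables, which we call \defn{parameters}. We fix \(n\geq1\), and ``of class \(n\)'' means ``nilpotent of class at most \(n\)''. In a group, \([x,y]=x^{-1}y^{-1}xy\), longer commutators are left-normed, and \(\gamma_k\) is the lower central series.

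\begin{definition}[\cite{Lyndon,MR}]
An \defn{\(R\)-group} is a group \(G\) with operations \(x\mapsto x^r\), for \(r\in R\), such that
\[
x^1=x,\qquad x^{r+s}=x^rx^s,\qquad x^{rs}=(x^r)^s,\qquad (y^{-1}xy)^r=y^{-1}x^ry.
\]
It is an \defn{MR-group} if moreover \((xy)^r=x^ry^r\) whenever \(x\) and \(y\) commute.
\end{definition}

The \(R\)-groups form a variety of \(\Omega\)-groups, so all of its subvarieties are semi-abelian. Generation is always meant in this variety. The kernels of morphisms, called \defn{ideals}, are the normal subgroups \(N\) such that \(x^{-r}(xu)^r\in N\) for all \(x\in G\), \(u\in N\) and \(r\in R\). The \defn{\(R\)-centre} \(Z_R(G)\) consists of those \(z\) for which
\[
[z^s,x]=1\quad\text{and}\quad(xz^s)^r=x^rz^{sr}\qquad\text{for all \(x\in G\) and \(r\), \(s\in R\).}
\]
It is an \(R\)-module, and each of its submodules is an ideal. In an MR-group it is the ordinary centre.

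\subsection{Words and laws}
For a ring \(A\) and a set \(X\), let \(W(A;X)\) be the free \(A\)-group on \(X\). When \(A\) is a polynomial ring, its elements are called \defn{words}. If \(G\) is an \(R\)-group, a ring homomorphism \(A\to R\) and a map \(X\to G\) determine a morphism of \(A\)-groups \(W(A;X)\to G\). The images of a word under these morphisms are its \defn{values} in \(G\). Note that a \(\Z\)-group is just a group.

\begin{definition}\label{def:main}
A word is a \defn{law of class \(n\)} if its values in all \(\Z\)-groups of class \(n\) are trivial. An \(R\)-group is \defn{\(n\)-step nilpotent} if all laws of class \(n\) have only trivial values in it. These \(R\)-groups form a variety \(\N_n(R)\). We let \(\N_0(R)\) consist of the trivial groups.
\end{definition}

For example, writing \(d_t=y^{-t}x^{-t}(xy)^t\), the equations
\[
d_{2t}=[y,x]^{2t^2-t}\qquad\text{and}\qquad d_t^{\,u^2-u}=d_u^{\,t^2-t}
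\]
express laws of class two. Since \([x_0,\dots,x_n]\) is a law, the members of \(\N_n(R)\) have class \(n\) as groups.

Let \(A\) be a ring without \(\Z\)-torsion and \(\Lie_k(X)\) the part of degree \(k\) of the free Lie ring on \(X\). The free nilpotent Lie algebra
\[
\LL(A;X)=\bigoplus_{k=1}^n\Lie_k(X)\otimes A\otimes\Q
\]
is an \(A\)-group under the Baker--Campbell--Hausdorff product, with \(x^a=ax\). We write \(\log\colon W(A;X)\to\LL(A;X)\) for the morphism which is the identity on \(X\), and \(F(A;X)\) for its image.

\begin{lemma}\label{lem:log}
A word \(w\) is a law of class \(n\) if and only if \(\log w=0\). Consequently \(\LL(A;X)\in\N_n(A)\) for every torsion-free ring \(A\), and if \(A\) is a polynomial ring, then \(F(A;X)\) is the free object of \(\N_n(A)\) on \(X\).
\end{lemma}

\begin{proof}
By Magnus's theorem~\cite[Chapter~5]{MKS}, \(F(\Z;X)\) is the free group of class \(n\) on \(X\). So \(w\) is a law precisely when the coefficients of \(\log w\), which are rational polynomials in the parameters, vanish at all integer points. This proves the first claim. Any value of \(w\) in \(\LL(A;X)\) is the image of \(\log w\) under a semilinear morphism of Lie algebras, which gives the second. The third follows from these two.
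\end{proof}

Accordingly, we evaluate elements of \(F(A;X)\) in members of \(\N_n(R)\) just as we do words.

\begin{proposition}\label{prop:scalars}
Restriction of scalars along a ring homomorphism \(R\to R'\) is a functor \(\N_n(R')\to\N_n(R)\), and it has a left adjoint. If \(R'=R/J\), it identifies \(\N_n(R')\) with the subvariety defined by \(x^j=1\) for \(j\in J\).
\end{proposition}

\begin{proof}
A value over \(R\) is also a value over \(R'\). The converse holds if \(R\to R'\) is surjective, since parameters can then be lifted. A functor between varieties which preserves underlying sets has a left adjoint.
\end{proof}

\begin{remark}
No smaller theory has these properties. Suppose that varieties \(\mathcal V(R)\) of \(R\)-groups are given for all \(R\), that \(\mathcal V(\Z)\) contains the groups of class \(n\), and that membership is preserved by restriction of scalars and reflected by restriction along surjections. For a polynomial ring \(A\), the specialisations \(A\to\Z\) embed \(F(A;X)\) in a product of groups of class \(n\), so that it lies in \(\mathcal V(A)\). Every member of \(\N_n(R)\) is a quotient of some \(F(A;X)\) with \(A\to R\) surjective. Hence \(\N_n(R)\subseteq\mathcal V(R)\).
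\end{remark}

\subsection{The weight filtration}
A word has \defn{weight \(\geq k\)} if it is a law of class \(k-1\). For \(k\leq n+1\), this means that its logarithm has no components of degree less than \(k\). For a polynomial ring \(A\), these logarithms form an ideal \(F_k(A;X)\) of \(F(A;X)\), and taking components of degree \(k\) identifies
\[
\Lambda_k(A;X)=F_k(A;X)/F_{k+1}(A;X)
\]
with an \(A\)-submodule of \(\Lie_k(X)\otimes A\otimes\Q\). For \(G\in\N_n(R)\), let \(\Gamma_k(G)\) be the set of values of words of weight \(\geq k\).

\begin{proposition}\label{prop:filtration}
The sets \(G=\Gamma_1(G)\supseteq\dots\supseteq\Gamma_{n+1}(G)=1\) are ideals, and \(\gr_kG=\Gamma_k(G)/\Gamma_{k+1}(G)\) lies in the \(R\)-centre of \(G/\Gamma_{k+1}(G)\). Moreover, \(G/Z_R(G)\in\N_{n-1}(R)\).
\end{proposition}

\begin{proof}
Products and powers of words of weight \(\geq k\) have weight \(\geq k\). As two words may be written in disjoint sets of letters and parameters, \(\Gamma_k(G)\) is an \(R\)-subgroup. If \(w\) has weight \(\geq k\), then its values in a \(\Z\)-group of class \(k\) are central. Hence \([w,x]\) and \((x^tw^t)^{-1}(xw)^t\) have weight \(\geq k+1\), which proves the first assertion. Finally, \(G/Z_R(G)\) is a quotient of \(G/\Gamma_n(G)\), which satisfies the laws of class \(n-1\).
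\end{proof}

Each evaluation \(F(A;X)\to G\) thus induces an \(A\)-linear map \(\Lambda_k(A;X)\to\gr_kG\). If \(X\) generates \(G\), then every element of \(\gr_kG\) is in the image of such a map for some finitely generated polynomial ring \(A\), because substituting words for letters does not lower the weight.

\begin{lemma}\label{lem:denominators}
There is an integer \(c\geq1\), depending only on \(n\), such that \(\Lambda_k(A;X)\subseteq c^{1-k}\Lie_k(X)\otimes A\) for all polynomial rings \(A\), all \(X\) and all \(k\leq n\).
\end{lemma}

\begin{proof}
Let \(c\) be a common denominator of the Baker--Campbell--Hausdorff series up to degree \(n\). The \(A\)-module \(\bigoplus_kc^{1-k}\Lie_k(X)\otimes A\) is closed under \(c^{-1}[-,-]\). It is therefore an \(A\)-subgroup of \(\LL(A;X)\), and it contains \(X\).
\end{proof}

Recall that the \defn{cosmash product} of objects \(G_0,\dots,G_n\) is the intersection of the kernels of the endomorphisms \(e_i\) of their coproduct, where \(e_i\) kills \(G_i\) and fixes the other summands. A semi-abelian variety is \defn{\(n\)-step nilpotent} if all these cosmash products are trivial~\cite[Section~1]{GHV}.

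\begin{proposition}\label{prop:cosmash}
The variety \(\N_n(R)\) is \(n\)-step nilpotent.
\end{proposition}

\begin{proof}
An element \(g\) of the cosmash product is a value of some \(w\in F(A;X_0\sqcup\dots\sqcup X_n)\), with \(X_i\) sent into \(G_i\). Let \(\varepsilon_i\) be the endomorphism which kills \(X_i\) and fixes the other letters. For \(i=0,\dots,n\) in turn, replace \(w\) by \(w\,\varepsilon_i(w)^{-1}\). The value remains \(g\), as \(e_i(g)=1\). Since the \(\varepsilon_i\) are commuting idempotents, the final \(w\) is killed by all of them. It is then a combination of Lie monomials with at least \(n+1\) letters, so it is trivial.
\end{proof}

\section{A finite basis for the laws}\label{sec:basis}

Put \(\OO=\Z[t_1,t_2,\dots]\) and \(X=\{x_1,x_2,\dots\}\). The group \(\Sym\) of finitary permutations of \(\mathbb N\) acts on both, through the indices. Call an \(\OO\)-module with a semilinear action of \(\Sym\) \defn{small} if it is a quotient of a finite direct sum of free modules with bases \(\mathbb N^d\), on which \(\Sym\) acts diagonally. We use the following fact: \emph{the \(\Sym\)-stable submodules of a small module satisfy the ascending chain condition.} It follows from the theorem of Nagel and R\"omer~\cite{NR} that finitely generated FI-modules over the FI-algebra \(m\mapsto\Z[t_1,\dots,t_m]\) are Noetherian, on intersecting a submodule with the parts that involve only the indices \(1,\dots,m\). Such chain conditions, and their use in finite basis problems, go back to Cohen~\cite{Cohen}.

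\begin{theorem}\label{thm:basis}
There is a finite set \(\Sigma\) of laws of class \(n\) such that, for every ring \(R\), an \(R\)-group lies in \(\N_n(R)\) as soon as the words in \(\Sigma\) have only trivial values in it.
\end{theorem}

\begin{proof}
Write \(W=W(\OO;X)\). An \emph{instance} of a word is obtained by substituting elements of \(W\) for its letters and elements of \(\OO\) for its parameters; we call these the \emph{arguments}. Let \(I(\Sigma)\) be the ideal generated by the instances of words in \(\Sigma\). Any evaluation which kills these instances kills \(I(\Sigma)\), so we need a finite \(\Sigma\) for which \(I(\Sigma)\) is the ideal of all laws of class \(n\).

\emph{Expansions.} By Lemma~\ref{lem:denominators}, \(\Lambda_k(\OO;X)\) is a stable submodule of a small module. Choose a finite set \(B_k\) of words of weight \(\geq k\) whose \(\Sym\)-orbits generate it, with \(B_1=\{x_1\}\). Let \(w\) have weight \(\geq k\). Removing lowest components one after another, we find a law
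\[
w^{-1}b_1^{f_1}\cdots b_m^{f_m}
\]
with \(f_i\in\OO\) and each \(b_i\) in the orbit of a word of \(B_k\cup\dots\cup B_n\). Set the letters which do not occur in \(w\) equal to \(1\), and the parameters which do not occur in \(w\) equal to \(0\). We call the resulting law an \emph{expansion} of \(w\). The arguments of each \(b_i\) in it are constants, or pairwise distinct variables of \(w\).

Let \(y\) be a new letter and \(u\), \(v\) new parameters. For each \(k\) and each \(b\in B_k\), put into \(\Sigma\) expansions of
\begin{itemize}
\item[(a)] the words \([b^u,y]\) and \((y^vb^{uv})^{-1}(yb^u)^v\), of weight \(\geq k+1\);
\item[(b)] the words of weight \(\geq k\) obtained from \(b\) by replacing one letter \(x_i\) by \(x_iy\) or \(x_i^u\), or one parameter \(t_i\) by \(t_i+u\) or \(t_iu\).
\end{itemize}
This is a finite set of laws.

\emph{A filtration.} Let \(G_k\) be the subgroup of \(G=W/I(\Sigma)\) generated by the \(\OO\)-powers of instances of words in \(B_k\cup\dots\cup B_n\). Then \(G_1=G\) and \(G_{n+1}=1\). By~(a), \([G_k,G]\subseteq G_{k+1}\), and
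\[
(gg_1\cdots g_m)^f\equiv g^fg_1^f\cdots g_m^f\pmod{G_{k+1}}
\]
for \(g\in G\), \(f\in\OO\) and generators \(g_i\) of \(G_k\). So each \(G_k\) is an \(\Sym\)-stable ideal, and \(G_k/G_{k+1}\) is an \(\OO\)-module spanned by the instances of words in \(B_k\).

We claim that this module is small. Write the arguments of an instance as expressions in the variables, the group constant \(1\) and the ring constants \(0\), \(\pm1\), using four binary operations: group product, power, ring sum and ring product. If some argument is composite, split it into its two constituents. By~(b), the instance is then a linear combination, modulo \(G_{k+1}\), of instances whose arguments are constants or members of the new list, each member being used at most once. The total number of binary operations in the arguments has dropped. By induction, the module is spanned by instances whose arguments are variables or constants, which proves the claim.

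\emph{Conclusion.} An ascending chain of \(\Sym\)-stable ideals of \(G\) induces a stationary chain in each \(G_k/G_{k+1}\), so it is stationary. Hence the process of adding to \(\Sigma\) a law outside \(I(\Sigma)\) stops after finitely many steps.
\end{proof}

\section{Groups of fractions}\label{sec:fractions}

For \(R=\Z\), the results of this section are the classical localisation theory of nilpotent groups~\cite{HMR,Warfield}. The first lemma plays the part of Blackburn's lemma on roots~\cite{Blackburn}.

\begin{lemma}\label{lem:roots}
Let \(A\) be a polynomial ring, \(0\neq s\in A\) and \(F=F(A;X\sqcup Y)\). Let \(\sigma_s\) be the endomorphism of \(F\) which raises the letters of \(X\) to the power \(s\) and fixes those of \(Y\).
\begin{enumerate}
\item\label{roots:1} If \(v\in F\) becomes trivial when the letters of \(X\) are set equal to \(1\), then for each \(e\) there is a \(j\) such that \(\sigma_s^j(v)\) is an \(s^e\)-th power in \(F\).
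\item\label{roots:2} If \(Y=\emptyset\), then for each \(v\in F\) there is a \(j\) such that \(v^{s^j}\in\sigma_s(F)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Write \(\sigma=\sigma_s\).

\ref{roots:1} These elements \(v\) form an ideal \(K\). Put \(K_k=K\cap F_k\). The module \(K_k/K_{k+1}\) lies in the span of the monomials of degree \(k\) which have \(i\geq1\) letters from \(X\), and \(\sigma\) multiplies such a monomial by \(s^i\). So \(\prod_{i=1}^k(\sigma-s^i)\) kills the module, and \(\sigma^k\) maps it into its multiple by \(s\). Suppose that \(\sigma^j(v)=u^sz\) with \(u\in K\) and \(z\in K_k\), as is trivially possible for \(k=1\). Choosing \(z'\in K_k\) with \(\sigma^k(z)\equiv z'^s\), we get
\[
\sigma^{j+k}(v)\equiv(\sigma^k(u)z')^s\pmod{K_{k+1}}.
\]
After \(n\) steps, some \(\sigma^j(v)\) is an \(s\)-th power in \(K\). Now repeat \(e\) times.

\ref{roots:2} Here \(\sigma\) acts on \(\Lambda_k\) as \(s^k\). If \(v^{s^j}=\sigma(u)z\) with \(z\in F_k\), then \(v^{s^{j+k}}\equiv\sigma(u^{s^k}z)\) modulo \(F_{k+1}\). Again we conclude after \(n\) steps.
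\end{proof}

For a multiplicative set \(S\), call an \(R\)-group \defn{uniquely \(S\)-divisible} if \(x\mapsto x^s\) is bijective for all \(s\in S\). It is then an \(S^{-1}R\)-group in a unique way, and morphisms between such groups preserve the new powers.

\begin{lemma}\label{lem:free-fractions}
Let \(S\) be a multiplicative set of non-zero elements of a polynomial ring \(A\), and put \(F=F(A;X)\) and \(U=F(S^{-1}A;X)\). For each \(u\in U\) there is an \(s\in S\) with \(u^s\in F\). Every map from \(X\) to a uniquely \(S\)-divisible \(G\in\N_n(A)\) extends to a morphism \(U\to G\).
\end{lemma}

\begin{proof}
The maps \(\sigma_s\), with \(Y=\emptyset\) and \(s\in S\), extend to commuting automorphisms of \(\LL(S^{-1}A;X)\). The \(A\)-subgroup \(\sigma_s^{-1}(F)\) of \(U\) is free in \(\N_n(A)\) on the elements \(x^{1/s}\). These subgroups form a directed family whose union is closed under \(S\)-th roots by Lemma~\ref{lem:roots}\ref{roots:1}. So the union is \(U\). The first claim now follows from Lemma~\ref{lem:roots}\ref{roots:2}. For the second, send \(x^{1/s}\) to the \(s\)-th root of the image of \(x\); the resulting morphisms \(\sigma_s^{-1}(F)\to G\) are compatible.
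\end{proof}

\begin{theorem}\label{thm:fractions}
Let \(S\) be a multiplicative set in a ring \(R\).
\begin{enumerate}
\item\label{fr:1} Restriction of scalars identifies \(\N_n(S^{-1}R)\) with the full subcategory of uniquely \(S\)-divisible objects of \(\N_n(R)\).
\item\label{fr:2} The unit \(\eta\colon G\to S^{-1}G\) of extension of scalars has kernel \(\{g\mid g^s=1\text{ for some }s\in S\}\), and every element of \(S^{-1}G\) has an \(S\)-th power in \(\eta(G)\).
\item\label{fr:3} The functor \(S^{-1}\) preserves short exact sequences.
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(A=\Z[t_r\mid r\in R]\), mapped onto \(R\) by \(t_r\mapsto r\), and let \(T\) be the multiplicative set generated by the \(t_s\) with \(s\in S\). Then \(T^{-1}A\) maps onto \(S^{-1}R\). Given \(G\in\N_n(R)\), write \(G=F/N\) with \(F=F(A;X)\), and put \(U=F(T^{-1}A;X)\).

\ref{fr:1} If \(G\) is uniquely \(S\)-divisible, then it is a quotient of the \(T^{-1}A\)-group \(U\) by Lemma~\ref{lem:free-fractions}. So it lies in \(\N_n(S^{-1}R)\) by Lemma~\ref{lem:log} and Proposition~\ref{prop:scalars}. The converse is clear.

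\ref{fr:2} We show that \(N'=\{u\in U\mid u^s\in N\text{ for some }s\in T\}\) is an ideal of the \(T^{-1}A\)-group \(U\). Let \(v(x_1,x_2,y)\) be one of
\[
x_1x_2^{-1},\qquad y^{-1}x_1y,\qquad y^{-a}(yx_1)^a\quad(a\in T^{-1}A).
\]
Given \(u_1\), \(u_2\in N'\) and \(g\in U\), choose \(s\in T\) with \(u_1^s\), \(u_2^s\in N\) and \(g^s\in F\). By Lemmas~\ref{lem:free-fractions} and~\ref{lem:roots}\ref{roots:2}, there are \(s'\in T\) and \(v'\in F(A;\{x_1,x_2,y\})\) such that
\[
v(x_1,x_2,y)^{s'}=v'(x_1^s,x_2^s,y^s).
\]
Since \(v(1,1,y)=1\) and \(\sigma_s\) is injective, \(v'(1,1,y)=1\). Hence \(v'(u_1^s,u_2^s,g^s)\in N\), and \(v(u_1,u_2,g)\in N'\), as required.

If \(a\in A\) maps to zero in \(R\), and \(u^s\in F\), then \(u^{as}\in N\). Thus \(U/N'\) lies in \(\N_n(S^{-1}R)\). The morphism \(F/N\to U/N'\) has the two stated properties. It is universal: a morphism from \(G\) to a uniquely \(S\)-divisible object induces one on \(U\), which kills \(N'\), and the factorisation is unique because roots are.

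\ref{fr:3} Let \(1\to K\to G\to Q\to1\) be exact. If \(g\in S^{-1}G\) dies in \(S^{-1}Q\), then by~\ref{fr:2} some \(S\)-th power of \(g\) comes from \(K\), so \(g\) comes from \(S^{-1}K\). If \(k\in S^{-1}K\) dies in \(S^{-1}G\), then some \(S\)-th power of \(k\) comes from an \(S\)-torsion element of \(K\), so \(k=1\). Finally, the image of \(S^{-1}G\) contains \(\eta(Q)\) and is closed under roots, so it is \(S^{-1}Q\).
\end{proof}

\begin{corollary}\label{cor:local-global}
Every \(G\in\N_n(R)\) embeds in the product of the groups \(G_\m=(R\setminus\m)^{-1}G\), where \(\m\) runs over the maximal ideals of \(R\).
\end{corollary}

\begin{proof}
If \(g\) is in the kernel, then the ideal \(\{r\mid g^r=1\}\) of \(R\) is contained in no maximal ideal.
\end{proof}

\section{Compatibility with Hall's groups and with square rings}\label{sec:compare}

\subsection{Hall's groups}
The \defn{Hall--Petresco words} \(\tau_k=\tau_k(x_1,\dots,x_m)\) are the group words determined by \(x_1^j\cdots x_m^j=\prod_{k=1}^j\tau_k^{\binom jk}\) for \(j\geq1\). Thus \(\tau_1=x_1\cdots x_m\), and \(\tau_k\) lies in \(\gamma_k\) of the free group~\cite{Hall}. A ring \(R\) is \defn{\(n\)-binomial} if it has no \(n!\)-torsion and \(r(r-1)\cdots(r-k+1)\in k!R\) for all \(r\in R\) and \(k\leq n\). Over such a ring, a \defn{Hall \(R\)-group of class \(n\)} is an \(R\)-group of class \(n\) in which
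\begin{equation}\label{eq:HP}
x_1^r\cdots x_m^r=\tau_1^{r}\,\tau_2^{\binom r2}\cdots\tau_n^{\binom rn}.
\end{equation}
Every group of class \(n\) is a Hall \(\Z\)-group.

Call a prime \(p\) \defn{good} for a ring \(R\) if \(r^p-r\in pR\) for all \(r\in R\), and \defn{bad} otherwise. Good primes remain good in rings of fractions. If \(R\) is \(n\)-binomial, then all primes \(p\leq n\) are good.

\begin{lemma}\label{lem:local-HP}
Let \(R\) be a local ring for which all primes \(p\leq n\) are good, and let \(r\in R\). There are \(b_k\in R\) with \(k!\,b_k=r(r-1)\cdots(r-k+1)\) such that~\eqref{eq:HP}, with \(b_k\) in place of \(\binom rk\), holds throughout \(\N_n(R)\).
\end{lemma}

\begin{proof}
We have \(R=\Z+n!R\). This is clear if \(n!\) is invertible. Otherwise the residue characteristic is a prime \(p\leq n\), and \(R/pR\) is a local ring satisfying \(x^p=x\). So \(R/pR=\F_p\), and \(R=\Z+p^eR\) for all \(e\).

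Write \(r=j+n!\,r'\) with \(j\in\Z\). For \(k\leq n\), the polynomial \(\binom{j+n!\,t}{k}\) has integer coefficients. Hence~\eqref{eq:HP} for the exponent \(j+n!\,t\) is a law of class \(n\). Evaluate it at \(t=r'\).
\end{proof}

\begin{theorem}\label{thm:hall}
If \(R\) is \(n\)-binomial, then \(\N_n(R)\) is the variety of Hall \(R\)-groups of class \(n\).
\end{theorem}

\begin{proof}
Let \(G\in\N_n(R)\). As \(R_\m\) has no \(n!\)-torsion, Lemma~\ref{lem:local-HP} gives~\eqref{eq:HP} in each \(G_\m\). By Corollary~\ref{cor:local-global} it holds in \(G\).

Conversely, let \(w\in W(A;X)\) be a law, with \(X\) finite. Let \(B\) be the smallest subring of \(A[1/n!]\) which contains \(A\) and is closed under the \(\binom{-}{k}\) with \(k\leq n\). A homomorphism from \(A\) to an \(n\)-binomial ring extends to \(B\) and preserves these operations. So it suffices to show that \(w\) is trivial in the free Hall \(B\)-group \(H\) of class \(n\) on \(X\).

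We recall the argument for Hall's normal form. By~\eqref{eq:HP}, Hall groups are MR-groups; applying~\eqref{eq:HP} to the pair \((x^{-1},xu)\) shows that their normal \(B\)-subgroups are ideals. Let \(H_k\) be the ideal generated by \(\gamma_k(H)\). Then \(H_k/H_{k+1}\) is the \(B\)-submodule of the centre of \(H/H_{k+1}\) spanned by \(\gamma_k(H)\). In an MR-group, if \([x,y]\) is central, then \([x^f,y]=x^{-f}(x[x,y])^f=[x,y]^f\), and likewise in \(y\). So commutation induces a \(B\)-bilinear map
\[
H_{k-1}/H_k\times H/H_2\to H_k/H_{k+1}.
\]
By induction, \(H_k/H_{k+1}\) is spanned by the commutators of length \(k\) in \(X\), hence by the basic ones. Therefore \(w=c_1^{f_1}\cdots c_m^{f_m}\) in \(H\), where the \(c_i\) are the basic commutators of length at most \(n\), in order, and \(f_i\in B\).

Now evaluate in the free group of class \(n\), where such expressions are unique. Since \(w\) is a law, the polynomials \(f_i\) vanish at all integer points. So they are zero.
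\end{proof}

\subsection{Classes one and two}
For \(n=1\), the group \(F(A;X)\) is the free \(A\)-module on \(X\), so \(\N_1(R)\) is the category of \(R\)-modules.

Let \(I_2(R)\) be the ideal generated by the elements \(r^2-r\). In multiplicative notation, a module over the square ring \(R_{\nil}\) of~\cite[Definition~2.11 and Example~2.17]{GHV} amounts to an \(R\)-group with operations \(\{x,y\}_a\), for \(a\in I_2(R)\), subject to the following conditions. The operations take values in the \(R\)-centre; they are \(R\)-linear in each of \(x\), \(y\), \(a\) and alternating in \(x\), \(y\); they vanish when \(x\) is itself such a value; and
\begin{equation}\label{eq:square}
(xy)^r=x^ry^r\{x,y\}_{r^2-r}.
\end{equation}
By~\eqref{eq:square} they are determined by the \(R\)-group structure.

\begin{proposition}\label{prop:square}
The variety \(\N_2(R)\) is the category of \(R_{\nil}\)-modules.
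\end{proposition}

\begin{proof}
Let \(G\in\N_2(R)\). The word \(d_t=y^{-t}x^{-t}(xy)^t\) has logarithm \(\binom t2[y,x]\). By Lemma~\ref{lem:log}, for fixed \(x\), \(y\in G\) the map \(r\mapsto d_r\) to the \(R\)-module \(\Gamma_2(G)\), written additively, satisfies
\[
d_{r+s}=d_r+d_s+rs\,d_2,\qquad d_{rs}=r^2d_s+s\,d_r.
\]
By~\cite[Theorem~3.6]{GH}, any such map has the form \(d_r=\phi(r^2-r)\) for a unique \(R\)-linear map \(\phi\) on \(I_2(R)\). Put \(\{x,y\}_a=\phi(a)\). The remaining conditions need only be checked for \(a=r^2-r\), where they follow from Lemma~\ref{lem:log}.

Conversely, it suffices by restriction of scalars to show that a law \(w\in W(A;\{x_1,\dots,x_m\})\) is trivial in the free \(A_{\nil}\)-module on the \(x_i\). By~\cite[Corollary~2.24]{GHV}, it equals \(\prod_ix_i^{a_i}\prod_{i<j}\{x_i,x_j\}_{a_{ij}}\) there. By the first part, \(\LL(A;X)\) is an \(A_{\nil}\)-module, with \(\{x,y\}_a=\frac a2[y,x]\). So \(\log w=0\) forces first \(a_i=0\) and then \(a_{ij}=0\).
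\end{proof}

\section{Linearisation and Noetherian rings of coefficients}\label{sec:noether}

\subsection{Linearisation}
Lazard~\cite{Lazard} linearises nilpotent groups by inverting small primes. We can instead invert the polynomial
\[
q(\lambda)=\lambda\prod_{j=1}^{n-1}(\lambda^j-1),
\]
which is possible in every characteristic.

\begin{proposition}\label{prop:linear}
The subgroup \(U=F(\Z[\lambda,q^{-1}];X)\) is a Lie \(\Z[\lambda,q^{-1}]\)-subalgebra of \(\LL(\Z[\lambda,q^{-1}];X)\), and contains the multihomogeneous components of its elements. For every polynomial ring \(A\), we have \(F(A[\lambda,q^{-1}];X)\subseteq U\otimes A\).
\end{proposition}

\begin{proof}
Let \(u=u_k+u_j+\cdots\in U\), where subscripts denote degrees, \(k<j\leq n\), and dots stand for terms of degree greater than \(j\). With \(\sigma_\lambda\) scaling all letters by \(\lambda\),
\[
v=\sigma_\lambda(u)\,u^{-\lambda^k}=(\lambda^j-\lambda^k)u_j+\cdots.
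\]
Since \(\lambda^j-\lambda^k\) is invertible, \(U\) contains \(u\,v^{-1/(\lambda^j-\lambda^k)}=u_k+\cdots\). Repeating this, we find that \(u_k\in U\).

Applied to the product and the commutator of two letters, this shows that \(x+y\) and the Lie bracket of \(x\) and \(y\) lie in \(F(\Z[\lambda,q^{-1}];\{x,y\})\). By substitution, \(U\) is a Lie subalgebra, and it is therefore graded. Its part of degree one is spanned by \(X\). In degrees \(k\geq2\), scaling a single letter by \(\lambda\) preserves \(U\) and has eigenvalues among \(1,\lambda,\dots,\lambda^{n-1}\). Their differences are invertible, so \(U\) is multigraded.

It remains to show that \(U\otimes A\) is closed under the group product. The product of \(\sum_ia_iu_i\) and \(\sum_jb_jv_j\), with \(a_i\), \(b_j\in A\) and \(u_i\), \(v_j\in U\), is obtained by substitution from the product of \(\sum_ix_i\) and \(\sum_jy_j\). Each multihomogeneous component of the latter contributes a monomial in the \(a_i\), \(b_j\) times an element of \(U\).
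\end{proof}

\begin{corollary}
Suppose that \(q(\lambda)\) is invertible for some \(\lambda\in R\), as happens when \(R\) contains a field with more than \(n\) elements. Then every \(G\in\N_n(R)\) is naturally a Lie \(R\)-algebra in which \(rx=x^r\) and
\[
xy=x+y+h_2(x,y)+\dots+h_n(x,y),
\]
where the \(h_k\) are term operations with \(h_k(rx,ry)=r^kh_k(x,y)\).
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:linear}, the sum, the bracket and the homogeneous components \(h_k\) of the Baker--Campbell--Hausdorff series are terms over \(\Z[\lambda,q^{-1}]\). The identities between them hold in every \(F(A[\lambda,q^{-1}];X)\), hence in \(G\) by Lemma~\ref{lem:free-fractions}.
\end{proof}

\subsection{The basis theorem}
Over a Noetherian ring, linearisation can only fail at finitely many maximal ideals, all of finite index. This is the idea behind the next proof.

\begin{theorem}\label{thm:hilbert}
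Let \(R\) be Noetherian and \(G\in\N_n(R)\) finitely generated. Then each \(\gr_kG\) is a finitely generated \(R\)-module, and each \(R\)-subgroup of \(G\) is finitely generated.
\end{theorem}

\begin{proof}
Fix \(k\) and a finite generating set \(X\). An element of \(\Lambda_k(A;X)\) is a polynomial in the parameters with coefficients in \(c^{1-k}\Lie_k(X)\). Let \(B\) be the abelian group generated by all these coefficients, for all polynomial rings \(A\). It is finitely generated. By Proposition~\ref{prop:linear}, it lies in the part of degree \(k\) of \(U\). So Lemma~\ref{lem:free-fractions} provides an \(e\geq1\) such that
\begin{equation}\label{eq:conductor}
q(\lambda)^eB\subseteq\Lambda_k(\Z[\lambda];X).
\end{equation}

Let \(J\) be the ideal of \(R\) generated by all \(q(r)^e\). A quotient of \(R/J\) which is a domain consists of roots of \(q\), so it is a finite field. Being Noetherian, \(R/J\) is therefore finite. Choose \(\rho_1,\dots,\rho_m\in R\) which represent all classes modulo \(J\), and such that the \(q(\rho_j)^e\) generate \(J\). Map \(A_1=\Z[\lambda_1,\dots,\lambda_m]\) to \(R\) by \(\lambda_j\mapsto\rho_j\). The \(A_1\)-module \(\Lambda_k(A_1;X)\) is finitely generated by Lemma~\ref{lem:denominators}. We show that its image spans \(\gr_kG\).

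An element of \(\gr_kG\) is the value of some \(\ell\in\Lambda_k(\Z[t_1,\dots,t_d];X)\) at \(t_i=r_i\). Write \(r_i=\rho_{\nu(i)}+\sum_jq(\rho_j)^er_{ij}\), and put \(A_2=A_1[t_{ij}]\). The substitution
\[
t_i\mapsto\lambda_{\nu(i)}+\sum_jq(\lambda_j)^et_{ij}
\]
turns \(\ell\) into an element \(\ell'\in\Lambda_k(A_2;X)\) with the same value at \(t_{ij}=r_{ij}\). The difference between \(\ell'\) and \(\ell(\lambda_{\nu(1)},\dots,\lambda_{\nu(d)})\) lies in \(\sum_jq(\lambda_j)^eB\otimes A_2\). By~\eqref{eq:conductor}, \(\ell'\) is thus in the \(A_2\)-span of \(\Lambda_k(A_1;X)\). As evaluation is \(A_2\)-linear, this proves the first claim.

An \(R\)-subgroup of \(G\) induces a submodule of each \(\gr_kG\), and is generated by lifts of generators of these submodules.
\end{proof}

\subsection{Primary decomposition}
Call an ideal \(N\) of \(G\) \defn{primary} if, for each \(s\in R\), the map \(x\mapsto x^s\) on \(G/N\) is either injective or has a trivial iterate. The argument below adapts Noether's proof for modules.

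\begin{theorem}\label{thm:primary}
Let \(R\) be Noetherian and \(G\in\N_n(R)\) finitely generated. Every ideal of \(G\) is a finite intersection of primary ideals. Every non-trivial element survives in a quotient \(Q\) for which all \(\gr_kQ\) have finite length. In particular, if \(R\) is a finitely generated ring, then \(G\) is residually finite.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:hilbert}, every ideal is a finite intersection of meet-irreducible ideals. So we assume that any two non-trivial ideals of \(G\) meet non-trivially, and show that \(1\) is primary.

Let \(s\in R\) and let \(T\) be the kernel of \(G\to G[s^{-1}]\). If \(T=1\), then \(x\mapsto x^s\) is injective. Suppose that \(T\neq1\). The submodules of the \(\gr_kG\) induced by \(T\) are finitely generated and \(s\)-power torsion, so there is an \(e\) with \(x^{s^e}=1\) for all \(x\in T\). By Theorem~\ref{thm:fractions}\ref{fr:2},
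\begin{equation}\label{eq:torsion}
g^{s^e}\in T\quad\text{implies}\quad g\in T,\quad\text{and hence}\quad g^{s^e}=1.
\end{equation}
We claim that \(T=G\). If not, take \(k\) maximal with \(\Gamma_k(G)\nsubseteq T\), and \(u\in\Gamma_k(G)\setminus T\). The words
\[
[x^{t_1},y]\qquad\text{and}\qquad(y^{t_2}x^{t_1t_2})^{-1}(yx^{t_1})^{t_2}
\]
vanish for \(x=1\). By Lemma~\ref{lem:roots}\ref{roots:1} over \(\Z[t_1,t_2,t]\), there is a \(j\) such that both become \(t^e\)-th powers after the substitution \(x\mapsto x^{t^j}\). Hence all their values at \(x=z:=u^{s^j}\) are \(s^e\)-th powers. These values lie in \(\Gamma_{k+1}(G)\subseteq T\), so they are trivial by~\eqref{eq:torsion}. Thus \(z\in Z_R(G)\). Now \(\{z^{s^er}\mid r\in R\}\) is an ideal, non-trivial because \(u\notin T\), and it meets \(T\) trivially by~\eqref{eq:torsion}. This contradiction proves the first assertion.

Given \(g\neq1\) in any finitely generated \(G\), let \(Q\) be the quotient by an ideal maximal among those not containing \(g\). Then \(Q\) has a smallest non-trivial ideal. Since \(Z_R(Q)\neq1\), that ideal is a simple module \(R/\m\). By what we have just proved, each element of \(\m\) has a power which kills \(Q\). So the finitely generated modules \(\gr_kQ\) are killed by a power of \(\m\), and have finite length. If \(R\) is finitely generated, then \(R/\m\) is finite.
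\end{proof}

\section{Localisation functors and nilpotency}\label{sec:local}

\subsection{Local groups}
Let \(\W\) be a set of group homomorphisms \(f\colon P\to Q\). A group \(H\) is \defn{\(\W\)-local} if each \(f^*\colon\Hom(Q,H)\to\Hom(P,H)\) is bijective. The \(\W\)-local groups form a reflective subcategory of the category of groups~\cite[Theorem~1.39]{AR}, and we write \(L_\W\) for the reflector. When \(\W\) consists of the homomorphism \(\Z\to R\) of additive groups, we speak of \defn{\(R\)-local} groups and write \(L_R\).

A map \(\phi\colon Q\to C\) between groups is \defn{polynomial} if, for some \(d\), it is made trivial by any \(d\) of the difference operators \((D_a\phi)(x)=\phi(x)^{-1}\phi(xa)\). Constants and homomorphisms are polynomial. By a theorem of Leibman~\cite[Theorem~3.2]{Leibman}, \emph{the polynomial maps to a nilpotent group form a group under pointwise multiplication.} The following lemma is due to Ivanov, Kadantsev and Krasilnikov~\cite{IKK}; we include a short proof.

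\begin{lemma}\label{lem:density}
Let \(f\colon P\to Q\) be a homomorphism and \(C\) a nilpotent group such that every homomorphism \(Q\to C\) which is trivial on \(f(P)\) is trivial. Then every polynomial map \(Q^m\to C\) which is trivial on \(f(P)^m\) is trivial.
\end{lemma}

\begin{proof}
The hypothesis passes to \(f^m\), so we may take \(m=1\). Let \(\phi\) be a counterexample. Taking commutators with constants for as long as the result is non-trivial, we may assume that its values are central. Then \(\phi\) extends additively to \(\Z[Q]\) and kills a power of the augmentation ideal \(I\). Let \(k\geq1\) be maximal such that \(\phi\) does not kill \(I^k\). The map \((x_1,\dots,x_k)\mapsto\phi((x_1-1)\cdots(x_k-1))\) is non-trivial, is a homomorphism in each variable, and is trivial on \(f(P)^k\). Applying the hypothesis to one variable after another gives a contradiction.
\end{proof}

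\begin{theorem}\label{thm:farjoun}
Suppose that the domains of all homomorphisms in \(\W\) have class two. If \(G\) has class \(n\), then so does \(L_\W(G)\).
\end{theorem}

\begin{proof}
A subgroup \(M\) of a local group \(H\) is local if and only if, for each \(f\colon P\to Q\) in \(\W\), every \(\beta\colon Q\to H\) with \(\beta f(P)\subseteq M\) has its image in \(M\). So every subgroup of \(H\) has a \emph{closure}, the smallest local subgroup containing it. By its universal property, \(L_\W(G)\) is the closure of the image of \(G\). We prove by induction on \(n\) that the closure of a subgroup of class \(n\) has class \(n\). By Zorn's lemma, it suffices to show that a subgroup \(M\) of \(H\) which is maximal among those of class \(n\) is local. Let \(\beta\) be as above.

If \(n\leq2\), then \(L_\W(M)\) has class \(n\), since every localisation functor preserves abelian groups and groups of class two~\cite{Libman}. By maximality, its image in \(H\) is \(M\). The homomorphism \(\beta\) factors through \(L_\W(M)\), so \(\beta(Q)\subseteq M\).

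Let \(n\geq3\), and consider the normal subgroup \(C_0=\beta f(P)\,\gamma_2(M)\) of \(M\). Modulo \(\gamma_4(M)\), a triple commutator depends only on the classes of its entries modulo \(\gamma_2(M)\). As \(P\) has class two, it follows that \(\gamma_3(C_0)\subseteq\gamma_4(M)\), whence \(\gamma_n(C_0)=1\). By induction, the closure \(C\) of \(C_0\) is nilpotent. It contains \(\beta(Q)\) and is normalised by \(M\).

Fix \(g_0,\dots,g_n\in M\), and define \(\phi\colon Q^{n+1}\to H\) by
\[
\phi(x_0,\dots,x_n)=[g_0\beta(x_0),\dots,g_n\beta(x_n)].
\]
Write out the commutator and move the \(g_i\) to the left. Since \([g_0,\dots,g_n]=1\), this expresses \(\phi\) as a product of maps \(g^{-1}\beta(x_i)^{\pm1}g\) with \(g\in M\). These are homomorphisms to \(C\) or their pointwise inverses. So \(\phi\) is a polynomial map to \(C\). It is trivial on \(f(P)^{n+1}\), because \(M\) has class \(n\), and so it is trivial by Lemma~\ref{lem:density}. Hence the group generated by the elements \(g\beta(x)\), with \(g\in M\) and \(x\in Q\), has class \(n\). By maximality, \(\beta(Q)\subseteq M\).
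\end{proof}

\subsection{Nilpotent \(R\)-local groups}\label{sec:R-local}
We recall some elementary facts from~\cite{IKK}. An \(R\)-local group is an \(R\)-group, \(r\mapsto x^r\) being the unique homomorphism which sends \(1\) to \(x\). Any group homomorphism to it from an \(R\)-group preserves powers. Writing \(R/1\) for the cokernel of \(\Z\to R\), an \(R\)-group \(G\) is \(R\)-local if and only if \(\Hom(R/1,G)\) is trivial. Indeed, if \(\phi\colon R\to G\) sends \(1\) to \(x\), then its image commutes with \(x\), hence with all \(x^r\), so that \(r\mapsto x^{-r}\phi(r)\) is a homomorphism on \(R/1\).

\begin{theorem}\label{thm:local-laws}
Every \(R\)-local group \(G\) of class \(n\) belongs to \(\N_n(R)\).
\end{theorem}

\begin{proof}
Say that ordinary group words have \emph{depth} \(0\), and that products of powers of words of depth \(j\) have depth \(j+1\). Laws of depth \(0\) hold in \(G\). Assume that those of depth \(j\) do, and let \(w=\prod_iu_i^{f_i}\) be a law over \(\Z[t_1,\dots,t_m]\), with the \(u_i\) of depth \(j\). Fix values in \(G\) for the letters. Then \(w\) defines a map \(\phi\colon R^m\to G\) which is trivial at integer points. By Lemma~\ref{lem:density}, it suffices to show that \(\phi\) is polynomial.

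Let \(D\) bound the degrees of the \(f_i\) and of all coefficients of the \(\log u_i\), and let \(d>2nD\). A \(d\)-fold difference of \(\phi\) is a fixed group word \(\Delta\) in the \(2^d\) elements
\[
\phi(\mathbf r_0+\omega_1\mathbf r_1+\dots+\omega_d\mathbf r_d),\qquad\omega\in\{0,1\}^d,
\]
where \(\mathbf r_h\in R^m\). Introduce \(m\)-tuples of parameters \(\mathbf t_0,\dots,\mathbf t_d\), and a parameter \(s_{i\mu}\) for each \(i\) and each monomial \(\mu\) of degree at most \(D\) in \(d\) variables. For \(\omega\in\Z^d\), put
\[
w_\omega=\prod_iu_i(\mathbf t_0+\omega_1\mathbf t_1+\dots+\omega_d\mathbf t_d)^{\sum_\mu s_{i\mu}\mu(\omega)},
\qquad w^*=\Delta\bigl((w_\omega)_{\omega\in\{0,1\}^d}\bigr).
\]
Expanding \(f_i(\mathbf r_0+\sum_h\omega_h\mathbf r_h)\) as a polynomial in \(\omega\), we see that each \(d\)-fold difference of \(\phi\) is a value of \(w^*\).

The word \(w^*\) is a law. To see this, let \(\mathfrak P_h\) be the set of maps \(\Z^d\to\LL\) whose component of degree \(k\) is a polynomial in \(\omega\) of degree at most \(2kD-h\), for each \(k\). Then \(\mathfrak P_0\) is a nilpotent Lie algebra containing \(\omega\mapsto\log w_\omega\), the \(\mathfrak P_h\) are ideals in it, and \(\mathfrak P_d=0\). An element of \(\mathfrak P_h\) is congruent to its translates modulo \(\mathfrak P_{h+1}\), so the difference operators map \(\mathfrak P_h\) into \(\mathfrak P_{h+1}\). Hence \(\log w^*=0\).

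Now fix values in \(R^m\) for the \(\mathbf t_h\). As a function of the \(s_{i\mu}\in R\), the value of \(w^*\) is a product of homomorphisms to \(G\), hence polynomial. If the \(s_{i\mu}\) are integers, then \(w^*\) becomes a law of depth \(j\), so the value is trivial. By Lemma~\ref{lem:density}, it is trivial for all \(s_{i\mu}\in R\). Thus \(\phi\) is polynomial.
\end{proof}

\begin{corollary}\label{cor:LR}
Let \(G\) be a group of class \(n\) and \(G_R\in\N_n(R)\) its extension of scalars along \(\Z\to R\). Then \(L_R(G)\) is the largest quotient \(Q\) of the \(R\)-group \(G_R\) for which \(\Hom(R/1,Q)\) is trivial.
\end{corollary}

\begin{proof}
This quotient exists, since the condition passes to subgroups and products. It is \(R\)-local by Subsection~\ref{sec:R-local}. By Theorems~\ref{thm:farjoun} and~\ref{thm:local-laws}, \(L_R(G)\) lies in \(\N_n(R)\). The two universal properties now give mutually inverse morphisms between \(Q\) and \(L_R(G)\).
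\end{proof}

\subsection{Proof of the Main Theorem}
The finite list consists of the four axioms for \(R\)-groups and the laws of Theorem~\ref{thm:basis}. Assertion~\ref{main:compare} is Proposition~\ref{prop:cosmash} together with Section~\ref{sec:compare}, and \ref{main:scalars} is given by Propositions~\ref{prop:scalars} and~\ref{prop:filtration}. Assertion~\ref{main:fractions} is Theorem~\ref{thm:fractions}, assertion~\ref{main:noether} combines Theorems~\ref{thm:hilbert} and~\ref{thm:primary}, and \ref{main:local} is contained in Corollary~\ref{cor:LR}.\qed

\section{Quotients by the centre; the role of MR-groups}\label{sec:centre}

Problem~1 of~\cite{IKK} asks whether, for a given ring \(R\), some quasivariety of MR-groups contains all \(R\)-local groups and is closed under quotients by the centre, with the induced powers. It is shown there that this holds for binomial rings. Within each nilpotency class, it holds for all rings.

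\begin{theorem}\label{thm:quasivariety}
Let \(\mathcal Q_n(R)\) be the quasivariety of those \(G\in\N_n(R)\) which have no \(p\)-torsion for any bad prime \(p\leq n\). It consists of MR-groups, contains all \(R\)-local groups of class \(n\), and is closed under quotients by the centre.
\end{theorem}

\begin{proof}
Let \(G\in\mathcal Q_n(R)\), and let \(S\) be generated by the bad primes \(p\leq n\). Then \(G\) embeds in \(S^{-1}G\), and all primes \(p\leq n\) are good for \(S^{-1}R\). For \(k\geq2\), the word \(\tau_k\) vanishes on commuting elements. So Lemma~\ref{lem:local-HP} and Corollary~\ref{cor:local-global} show that \(G\) is an MR-group. Its centre is therefore the ideal \(Z_R(G)\). If a nilpotent group has no \(p\)-torsion, then neither have its upper central factors, so \(G/Z(G)\in\mathcal Q_n(R)\).

If \(p\) is bad, then \(R\neq\Z+pR\), so \(R/1\) maps onto \(\Z/p\Z\). Hence \(R\)-local groups have no \(p\)-torsion, and Theorem~\ref{thm:local-laws} finishes the proof.
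\end{proof}

Without nilpotency the answer is negative. The ring below is isomorphic to the ring \(\mathcal E\) of~\cite[Problem~2]{IKK}.

\begin{theorem}\label{thm:counter}
For \(R=\Z[\sqrt2,(3-\sqrt2)^{-1}]\), there is an \(R\)-local group \(H\) such that \(H/Z(H)\), with the induced powers, is not an MR-group.
\end{theorem}

\begin{proof}
We have \(R/7R=\F_7\), \(\bigcap_k7^kR=0\) and \(R/\sqrt2R=\F_2\). In particular \(R/1\) is \(7\)-divisible. By Subsection~\ref{sec:R-local}, an \(R\)-group without non-trivial \(7\)-divisible subgroups is \(R\)-local. Since \(\binom r2\in\frac1{\sqrt2}R\), an example is the group of unitriangular matrices \(E=R\times R\times\frac1{\sqrt2}R\), with
\begin{align*}
(a,b,c)(a',b',c')&=(a+a',\,b+b',\,c+c'+ab'),\\
(a,b,c)^r&=\bigl(ra,\,rb,\,rc+\tbinom r2ab\bigr).
\end{align*}
Put \(E_0=0\times0\times R\). Then \(E/E_0\cong R\times R\times\Z/2\Z\) as a group. This embeds in the multiplicative group of an algebraic closure \(K\) of the field \(\F_7(u)\), which is divisible of infinite rank. Choose \(\chi\colon E\to K^\times\) with kernel \(E_0\), and form the semidirect product \(H=K\rtimes_\chi E\) with the additive group of \(K\). Its centre is \(E_0\).

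The group \(H\) is \(R\)-local. Let \(h=(v,g)\). Any homomorphism \(R\to H\) with \(1\mapsto h\) projects to \(r\mapsto g^r\) in \(E\). If \(g\in E_0\), it therefore takes values in \(K\times E_0\). This is an \(R\)-module without non-trivial \(7\)-divisible subgroups, so exactly one such homomorphism exists. If \(g\notin E_0\), then \(\chi(g)\neq1\), and after conjugating we may assume that \(v=0\). The centraliser of \(h\) then lies in \(E\), so again exactly one such homomorphism exists.

The elements \(x=(1,0,0)\) and \(y=(0,1,0)\) commute modulo \(E_0\). But \((x^ry^r)^{-1}(xy)^r=(0,0,-\binom r2)\), which is not in \(E_0\) for \(r=\sqrt2\).
\end{proof}

Finally, we show that the functor \(G\mapsto G_R\) of Corollary~\ref{cor:LR} differs sharply from the \defn{tensor completion} of~\cite{MR}, the left adjoint to the forgetful functor from MR-groups to groups. Whether tensor completion preserves nilpotency is discussed in the introduction of~\cite{IKK}; for class two, see~\cite{AM}. The idea of twisting the powers on a fixed group is taken from~\cite{IKK}.

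\begin{proposition}
Let \(R\) be a subring of a field \(K\) of characteristic zero, with \(R\nsubseteq\Q\). There is a torsion-free group of class three on two generators whose tensor completion over \(R\) is not nilpotent.
\end{proposition}

\begin{proof}
Let \(\mathfrak g\) be the Lie \(K\)-algebra with basis \(h\), \(w\), \(a\), \(z\) and non-zero brackets \([h,w]=a\), \([a,h]=z\). Let \(G\) be the subgroup generated by \(h\) and \(w\). Form \(\mathfrak e=\mathfrak g\ltimes M\), where \(M=K^N\) is abelian and centralised by \(h\), \(a\), \(z\), and \(D=[-,w]\) acts on \(M\) as a nilpotent Jordan block with cyclic vector \(v\). Choose \(r_0\in R\setminus\Q\) and a \(\Q\)-linear map \(\ell\colon K\to K\) with \(\ell(1)=0\) and \(\ell(r_0)=1\).

Call \(x\in\mathfrak e\) \emph{regular} if \(x\in\alpha(h+\mu a)+Kz+M\) with \(\alpha\neq0\). Its centraliser is then the abelian subalgebra \(\mathfrak c_\mu=K(h+\mu a)+Kz+M\). Put \(\theta(x)=x+\ell(\alpha)e^{\mu D}v\) for regular \(x\), and \(\theta(x)=x\) otherwise. Then \(\theta\) is a bijection and restricts to an additive automorphism of each \(\mathfrak c_\mu\). It commutes with conjugation by \(\nu w\), which is \(e^{\nu D}\). It also commutes with conjugation by elements of \(Kh+Ka+Kz+M\), which fixes \(M\) and moves regular elements by multiples of \(z\). So it commutes with all conjugations.

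If \(x\) and \(y\) commute, then either \(x\), \(y\) and \(x+y\) lie in one \(\mathfrak c_\mu\), or none of them is regular. So \(\theta^{\pm1}\) preserves commuting pairs and is additive on them. It follows that \(x^r=\theta(r\,\theta^{-1}(x))\) makes the group \(\mathfrak e\) an MR-group. In it \(h^{r_0}=r_0h+v\), and the \(j\)-fold group commutator of this element with \(w\) is \((e^D-1)^jv\neq0\) for \(2\leq j<N\). These elements lie in the image of the tensor completion of \(G\), and \(N\) is arbitrary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser., vol.~189, Cambridge Univ. Press, 1994.

\bibitem{AIP}
D.~Akhtiamov, S.~O. Ivanov, and F.~Pavutnitskiy, \emph{Right exact localizations of groups}, arXiv:1905.07612, 2019.

\bibitem{AM}
M.~Amaglobeli and A.~Miasnikov, \emph{Tensor completions of \(2\)-nilpotent finitely generated torsion-free groups}, Preprint, arXiv:2601.17600, 2026.

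\bibitem{Blackburn}
N.~Blackburn, \emph{Conjugacy in nilpotent groups}, Proc. Amer. Math. Soc. \textbf{16} (1965), 143--148.

\bibitem{Cohen}
D.~E. Cohen, \emph{On the laws of a metabelian variety}, J. Algebra \textbf{5} (1967), 267--273.

\bibitem{GH}
H.~Gaudier and M.~Hartl, \emph{Quadratic maps between modules}, J. Algebra \textbf{322} (2009), 1667--1688.

\bibitem{GHV}
L.~Geenis, M.~Hartl, and T.~Van~der Linden, \emph{Two-step nilpotent varieties as categories of modules over a square ring}, Preprint, arXiv:2611.09465, 2026.

\bibitem{Hall}
P.~Hall, \emph{The Edmonton notes on nilpotent groups}, Queen Mary College Mathematics Notes, Queen Mary College, London, 1969.

\bibitem{HMR}
P.~Hilton, G.~Mislin, and J.~Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland Math. Stud., vol.~15, North-Holland, 1975.

\bibitem{IK}
S.~O. Ivanov and G.~Kadantsev, \emph{A non-nilpotent localization of a finite \(p\)-group}, Preprint, arXiv:2610.16241, 2026.

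\bibitem{IKK}
S.~O. Ivanov, G.~Kadantsev, and A.~Krasilnikov, \emph{Ring-induced localizations of nilpotent groups}, Preprint, arXiv:2606.15392, 2026.

\bibitem{Lazard}
M.~Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{71} (1954), 101--190.

\bibitem{Leibman}
A.~Leibman, \emph{Polynomial mappings of groups}, Israel J. Math. \textbf{129} (2002), 29--60.

\bibitem{Libman}
A.~Libman, \emph{Cardinality and nilpotency of localizations of groups and \(G\)-modules}, Israel J. Math. \textbf{117} (2000), 221--237.

\bibitem{Lyndon}
R.~C. Lyndon, \emph{Groups with parametric exponents}, Trans. Amer. Math. Soc. \textbf{96} (1960), 518--533.

\bibitem{MKS}
W.~Magnus, A.~Karrass, and D.~Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem{MR}
A.~G. Myasnikov and V.~N. Remeslennikov, \emph{Groups with exponents I. Fundamentals of the theory and tensor completions}, Siberian Math. J. \textbf{35} (1994), no.~5, 986--996.

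\bibitem{NR}
U.~Nagel and T.~R\"omer, \emph{FI- and OI-modules with varying coefficients}, J. Algebra \textbf{535} (2019), 286--322.

\bibitem{Warfield}
R.~B. Warfield, Jr., \emph{Nilpotent groups}, Lecture Notes in Math., vol.~513, Springer, 1976.

\end{thebibliography}

\end{document}
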